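\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theta}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sca}[2]{\langle#1,#2\rangle}
\newcommand{\jap}[1]{\langle#1\rangle}

\title{Minimax estimation of the wave speed in a hyperbolic SPDE\\ from noisy measurements}
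\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The spatially varying speed of a stochastic wave equation is estimated from one trajectory, observed over a fixed time horizon in white noise of level $\eps$. For H\"older smoothness $\alpha>12$, we prove that the minimax $L^2$-rates in dimensions one, two and three are $\eps^{3\alpha/(2\alpha+3)}$, $(\eps^4/\log(1/\eps))^{\alpha/(2\alpha+3)}$ and $\eps^{8\alpha/(2\alpha+7)}$. The problem turns out to be tomographic: the information lies in travel times between distant measurements and, for $d\geq2$, in frequencies at which the noise dominates the signal. In dimension three the model is irregular, and the rate is attained by successive phase corrections in nearly independent frequency bands. Both the upper and the lower bounds are derived from the functional calculus for the operator cosine and sine functions.
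\end{abstract}

\section{Introduction}

We determine how accurately the function $\theta$ in the stochastic wave equation
\begin{equation}\label{eq:spde}
\ddot u(t)=A_\theta u(t)+\dot W(t),\qquad A_\theta=\nabla\cdot\theta\nabla,\qquad 0<t\leq T,
\end{equation}
on the torus $\T^d$, $d\leq3$, can be recovered from the noisy observation
\begin{equation}\label{eq:obs}
Y=u+\eps\dot V .
\end{equation}
Here $\dot W$ and $\dot V$ are independent space-time white noises, $T$ is fixed and $\eps\to0$. Equation \eqref{eq:spde} describes a string, a membrane or an acoustic medium with local wave speed $\theta^{1/2}$ under ambient random forcing. The observation \eqref{eq:obs} is the usual continuous model for a dense array of sensors with independent errors.

Without measurement errors, inference for hyperbolic SPDEs has been developed for spectral \cite{LL} and discrete observations \cite{TTZ}, and for the local measurements of Altmeyer and Rei\ss{} \cite{AR}. In the latter scheme, Ziebell \cite{Z} estimates a non-parametric wave speed, while Tiepner and Ziebell \cite{TZ} estimate constant elastic and damping coefficients from many locations. The noisy problem for a spatially varying elastic coefficient goes back to Aihara and Bagchi \cite{AB,A}. Their filtering approach to damped systems gives consistency as $T\to\infty$, see the discussion in \cite{Z}. Rates under noise were obtained by Pasemann and Rei\ss{} for parabolic equations. They construct a diffusivity estimator in \cite{PR1} and prove lower bounds in \cite{PR2}, where the non-parametric theory requires a sectorial generator and so excludes \eqref{eq:spde}. To our knowledge, neither an attainable rate nor a lower bound has been available for a spatially varying wave speed under measurement noise.

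A separate literature, on passive imaging, recovers Green's functions and travel times from correlations of ambient noise \cite{BGP,CdV,GP,FG}. Helin, Lassas, Oksanen and Saksala \cite{HLOS} show that such correlations determine the medium as $T\to\infty$. We borrow the correlation principle from these works, which do not address the minimax risk.

We solve the minimax problem for \eqref{eq:spde}--\eqref{eq:obs} over H\"older balls $\Theta$ of smoothness $\alpha>12$, showing that
\begin{equation}\label{eq:intro}
\inf_{\hat\theta}\sup_{\theta\in\Theta}\E_\theta\norm{\hat\theta-\theta}_{L^2}\asymp
\begin{cases}
\eps^{3\alpha/(2\alpha+3)},&d=1,\\
\big(\eps^4/\log(1/\eps)\big)^{\alpha/(2\alpha+3)},&d=2,\\
\eps^{8\alpha/(2\alpha+7)},&d=3.
\end{cases}
\end{equation}
The bounds match up to constants, and we also obtain the minimax rates for the travel times. For $d\geq4$, distinct constant speeds already give mutually singular laws. The rates \eqref{eq:intro} are much faster than the parabolic rate $\eps^{(2+d)\alpha/(4\alpha+2d)}$ appearing in \cite{PR1,PR2}.

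As in \cite{TZ}, we pool many local measurements and compute their covariance by functional calculus for $M,N$-functions, which for \eqref{eq:spde} are the operator cosine and sine. In \cite{TZ}, only covariances at a single location enter, and the oscillations of these functions average out. We apply the calculus to pairs of distant locations. There the oscillation survives, and its phase is the travel time. The same calculus reduces the divergence between two laws exactly to divergences between scalar oscillators, although the two elastic operators do not commute. Measurement noise is removed from the mean by using disjoint time windows, as in \cite{PR1}.

The main difficulty arises for $d=3$. The decisive wavelength is then as small as the travel-time error itself, so the phase cannot be linearised, and travel times are only controlled in $L^2$. We raise the frequency gradually, a device familiar from deterministic waveform inversion \cite{Bunks,Chen}. The statistical analysis splits the error at every stage into two parts. The first is large but spread evenly over all rays, and enters the next stage only to third order. The second is arbitrary but never exceeds the target accuracy.

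Section~\ref{sec:setup} introduces the model, the travel times and the measurements. Section~\ref{sec:estimator} contains the estimator, the main theorem and its discussion. The proofs are collected in Section~\ref{sec:proofs}.

\section{Setup}\label{sec:setup}

\subsection{Notation}
Let $\T^d=\R^d/\mathbb Z^d$ with flat distance $|x-y|$. The $L^2$-norm and inner product are $\norm{\cdot}$ and $\sca{\cdot}{\cdot}$, the $L^p$-norm is $\norm{\cdot}_p$, and $H^r$ denotes the periodic Sobolev spaces. The space $C^\alpha$ consists of the functions whose derivatives of order $\lceil\alpha\rceil-1$ are H\"older continuous with exponent $\alpha-\lceil\alpha\rceil+1$. Hilbert--Schmidt operators are identified with their kernels. We put $\jap{\mu}=1+|\mu|$ and $\hat\rho(\omega)=\int\rho(t)e^{-i\omega t}\diff t$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d,\alpha,R,T$ and on fixed auxiliary functions. The noise level $\eps$ is known and sufficiently small in terms of these quantities.

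\subsection{The model}
\begin{assumption}[Parameter class]\label{ass}
We have $d\in\{1,2,3\}$, $T>0$, $\alpha>12$, $R\geq2$, and $\theta$ belongs to
\[
\Theta=\{\theta\in C^\alpha(\T^d):\ \norm{\theta}_{C^\alpha}\leq R,\ \theta\geq1/R\}.
\]
\end{assumption}

Let $P_\theta=(-A_\theta)^{1/2}$ on $L^2(\T^d)$. The $M,N$-functions of \eqref{eq:spde} are
\[
M_\theta(t)=\cos(tP_\theta),\qquad N_\theta(t)=\mathbf n_t(P_\theta),\qquad \mathbf n_t(\mu)=\sin(t\mu)/\mu .
\]
We take zero initial conditions, so $u(t)=\int_0^tN_\theta(t-r)\diff W(r)$ has covariance
\begin{equation}\label{eq:cov}
C_\theta(t,t')=\int_0^{t\wedge t'}N_\theta(t-r)N_\theta(t'-r)\diff r .
\end{equation}
The observation is the centred Gaussian process
\[
Y(F)=\int_0^T\sca{u(t)}{F(t)}\diff t+\eps\dot V(F),\qquad F\in L^2((0,T)\times\T^d),
\]
extended linearly to complex $F$. Its law is $\PP_\theta$, and its covariance operator is $Q_\theta=\eps^2+C_\theta$.

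\subsection{Travel times}
The travel time $D_\theta(x,y)$ is the distance in the Riemannian metric $\theta^{-1}\diff x^2$. Write the exponential map $z\mapsto\exp_y(z)$ in the orthonormal frame $(\theta(y)^{1/2}\partial_i)_{i\leq d}$. The coefficients of the geodesic equation are bounded in $C^{11}$. Hence there is $t_0\in(0,T\wedge1]$, independent of $\theta\in\Theta$, such that $\exp_y$ is a diffeomorphism on $\{|z|<2t_0\}$ with $D_\theta(\exp_yz,y)=|z|$, and this map and its inverse are uniformly bounded in $C^{11}$, jointly with $y$. Let $J_\theta(x,y)$ be its Jacobian determinant at $x=\exp_yz$.

With $r_0=t_0/(32R)$, we use the pairs of locations
\[
\G=\{(x,y):\ r_0R^{-1/2}/2<|x-y|<4r_0R^{1/2}\}.
\]
For every $\theta\in\Theta$,
\begin{equation}\label{eq:G}
\{r_0/2<D_\theta<4r_0\}\subset\G\subset\{r_0/(2R)<D_\theta<t_0/8\}.
\end{equation}
Norms of functions of $(x,y)$ are taken over $\G$, unless they carry the subscript $\HS$. For $D_\theta(x,y)<2t_0$, the geodesic ray transform
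\[
\X_\theta f(x,y)=\int_{\gamma_{xy}}f
\]
integrates $f$ over the minimising geodesic from $y$ to $x$ with respect to Euclidean arc length.

\subsection{Local measurements}
Let $K=\mathbf 1_{[0,1)^d}$ and $K_{\delta,z}=\delta^{-d/2}K((\cdot-z)/\delta)$, where $z$ runs through the grid of mesh $\delta$ in $\T^d$. Any $\delta\leq\eps^{48}$ with $1/\delta\in\N$ will do. Fix windows $\chi_1,\chi_2\in C^\infty(\R)$ that are positive on $(0,t_0/2)$ and $(t_0/2,t_0)$, respectively, and vanish elsewhere. Frequencies are taken from the bands
\[
\Omega(\lambda)=(8\pi/t_0)\N\cap[\lambda,2\lambda).
\]
The windowed Fourier coefficients of the local measurements and their cross-spectra are
\begin{equation}\label{eq:cross}
Y_{j,\omega}(x)=\sum_zY(\chi_je^{-i\omega\cdot}\otimes K_{\delta,z})K_{\delta,z}(x),\qquad
\hat\Gamma_\omega(x,y)=Y_{2,\omega}(x)\overline{Y_{1,\omega}(y)} .
\end{equation}
Lemmas~\ref{lem:mean} and \ref{lem:fluct} show that, for the frequencies $\omega\geq1/\eps$ used below, $\hat\Gamma_\omega$ behaves like an observation in noise of level $\eps^2$ of
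\begin{equation}\label{eq:F}
F_{\theta,\omega}=-(i\omega)^{(d-5)/2}a_\theta\,e^{-i\omega D_\theta}.
\end{equation}
The amplitude is $a_\theta=\rho_0(D_\theta)b_\theta$, where
\[
\rho_0(q)=\frac12\int t\chi_1(t)\chi_2(t+q)\diff t,\qquad
b_\theta(x,y)=\frac{(2\pi D_\theta(x,y))^{(1-d)/2}}{2(J_\theta(x,y)J_\theta(y,y))^{1/2}} .
\]
Since $\rho_0>0$ on $(0,t_0)$, we have $a_\theta\asymp1$ on $\G$.

\section{The estimator}\label{sec:estimator}

Put $s=1$ for $d=1$ and $s=1/2$ for $d=2,3$. Define a bandwidth and a travel-time accuracy by
\begin{equation}\label{eq:h}
h=\begin{cases}
\eps^{3/(2\alpha+3)},&d=1,\\
(\eps^4/\log(1/\eps))^{1/(2\alpha+3)},&d=2,\\
\eps^{8/(2\alpha+7)},&d=3,
\end{cases}
\qquad\qquad\tau=h^{\alpha+s}.
\end{equation}
For $d=3$, let $\lambda_k=L^{-k}\tau^{-1}$ with $L=3^{33}$, and let $k_*$ be the largest integer with $\lambda_{k_*}\geq\tau^{-8/15}$. Set
\[
\mathcal L=\begin{cases}
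\{1/\eps\},&d=1,\\
\{2^j/\eps:\ j\in\N_0,\ 2^j\leq\eps^{-1/2}\},&d=2,\\
\{\lambda_{k_*}\},&d=3.
\end{cases}
\]
Let $\Theta_\tau\subset\Theta$ be a $\tau$-net of $\Theta$ in $H^{-s}$ of minimal cardinality. The least squares estimator is
\begin{equation}\label{eq:LS}
\tilde\theta\in\operatorname*{arg\,min}_{\theta'\in\Theta_\tau}\sum_{\lambda\in\mathcal L}\sum_{\omega\in\Omega(\lambda)}\norm{\hat\Gamma_\omega-F_{\theta',\omega}}^2 .
\end{equation}
For $d=1,2$ we take $\hat\theta=\tilde\theta$ and $\hat D=D_{\tilde\theta}$.

For $d=3$, $\tilde\theta$ serves as a pilot. Let $h_k=2^{-k/3}h$, let $\mathcal T_k$ be the real trigonometric polynomials with frequencies of modulus at most $1/h_k$, and let $\Pi_k$ be the orthogonal projection of $L^2(\G)$ onto $\X_{\tilde\theta}\mathcal T_k$. Starting from $\hat D_{k_*}=D_{\tilde\theta}$, compute for $k=k_*-1,\dots,0$
\begin{equation}\label{eq:update}
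\hat S_k=\frac{1}{a_{\tilde\theta}|\Omega(\lambda_k)|}\sum_{\omega\in\Omega(\lambda_k)}\Re\big(\hat\Gamma_\omega e^{i\omega\hat D_{k+1}}\big),\qquad
\hat D_k=D_{\tilde\theta}+\Pi_k\big(\hat D_{k+1}-D_{\tilde\theta}+\hat S_k\big).
\end{equation}
Then $\hat D_0=D_{\tilde\theta}+\X_{\tilde\theta}\hat f$ for some $\hat f\in\mathcal T_0$, which is unique by Lemma~\ref{lem:stab}. We define $\hat\theta^{-1/2}$ by truncating $\tilde\theta^{-1/2}+\hat f$ to $[R^{-1/2},R^{1/2}]$, and $\hat D$ by truncating $\hat D_0$ to $[0,t_0]$.

\begin{theorem}[Minimax rates under noise]\label{thm}
Let Assumption~\ref{ass} hold, and let $h$ and $\tau$ be given by \eqref{eq:h}.
\begin{itemize}
\item[(i)] The estimators $\hat\theta$ and $\hat D$ satisfy
\[
\sup_{\theta\in\Theta}\E_\theta\norm{\hat\theta-\theta}\lesssim h^\alpha,\qquad
\sup_{\theta\in\Theta}\E_\theta\norm{\hat D-D_\theta}\lesssim\tau .
\]
\item[(ii)] The laws $\PP_\theta$, $\theta\in\Theta$, are mutually equivalent. With infima over all estimators based on the full observation $Y$,
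\[
\inf_{\check\theta}\sup_{\theta\in\Theta}\E_\theta\norm{\check\theta-\theta}\gtrsim h^\alpha,\qquad
\inf_{\check D}\sup_{\theta\in\Theta}\E_\theta\norm{\check D-D_\theta}\gtrsim\tau .
\]
\end{itemize}
\end{theorem}

The rates have the following informal explanation. Oscillations of $\theta$ with amplitude $h^\alpha$ and wavelength $h$ change the travel times by about $\tau$. By \eqref{eq:F}, the squared signal-to-noise ratio of this change is
\begin{equation}\label{eq:snr}
\eps^{-4}\sum_{\lambda\geq1/\eps\text{ dyadic}}\lambda^{d-4}(1\wedge\lambda^2\tau^2),
\end{equation}
and \eqref{eq:h} balances it against the number $h^{-d}$ of degrees of freedom. A Fourier mode of frequency $\lambda$ has amplitude $1/\lambda$, so the modes in \eqref{eq:snr} lie at or below the noise level. They are informative because there are many of them.

\begin{example}
\leavevmode
\begin{itemize}
\item[(a)] String, $d=1$. The sum \eqref{eq:snr} is dominated by $\lambda\asymp1/\eps$. The rate is that for estimating a derivative in white noise of level $\eps^{3/2}$.
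\item[(b)] Membrane, $d=2$. All bands between $1/\eps$ and $1/\tau$ contribute equally. The rate is that of planar tomography, cf.\ \cite{JS}, at noise level $\eps^2(\log(1/\eps))^{-1/2}$.
\item[(c)] Acoustic medium, $d=3$. The sum is dominated by $\lambda\asymp1/\tau$ and is linear in $\tau$. This is the scaling known from locating the jump of a discontinuous signal \cite{IH}. Here it is the covariance of $u$ that jumps, across the cone $|t-t'|=D_\theta(x,y)$.
\end{itemize}
\end{example}

\begin{remark}[Constant speeds]
For constant $\theta$, Lemma~\ref{lem:KL} and a two-point argument give the lower bounds $v_\eps=\eps^{3/2}$, $\eps^2(\log(1/\eps))^{-1/2}$ and $\eps^4$. These are the formal limits of \eqref{eq:intro} as $\alpha\to\infty$. The rule $v_\eps^{2\alpha/(2\alpha+d)}$, which describes the parabolic rates in \cite{PR1,PR2} for fixed $T$ and $\alpha\geq1$, fails here in every dimension. For $d\geq4$, a mode of frequency $\mu$ still has covariance $(t\wedge t')\cos(\mu(t-t'))/(2\mu^2)+O(\mu^{-3})$. For distinct constants, $C_\theta-C_{\theta'}$ is therefore not Hilbert--Schmidt, and the laws are singular by the Feldman--H\'ajek theorem.
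\end{remark}

\begin{remark}[Scope]
The threshold $\alpha>12$ and the choices of $\delta$ and $L$ are not optimised. We make no claim about rougher media, pointwise loss or reflecting boundaries. The estimator uses $\alpha$ and $R$, and the search in \eqref{eq:LS} is not computationally efficient.
\end{remark}

\section{Proofs}\label{sec:proofs}

Let $(\varphi_j)$ be a real orthonormal eigenbasis of $P_\theta$ with eigenvalues $\mu_j$. By the min-max principle, $\#\{j:\mu_j\leq\lambda\}\lesssim\lambda^d$ for $\lambda\geq1$. The operator $C_\theta(t,t')$ acts on $\varphi_j$ as $c_{\mu_j}(t,t')$, where $c_\mu(t,t')=\int_0^{t\wedge t'}\mathbf n_{t-r}(\mu)\mathbf n_{t'-r}(\mu)\diff r$. Uniformly in $t,t'\leq T$,
\begin{equation}\label{eq:scalar}
|\mathbf n_t(\mu)|+|\partial_\mu\mathbf n_t(\mu)|\lesssim\jap\mu^{-1},\qquad |c_\mu|+|\partial_\mu c_\mu|\lesssim\jap\mu^{-2}.
\end{equation}
As $d\leq3$, it follows that $\norm{C_\theta(t,t')}_{\HS}\lesssim1$.

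Suppose $\norm g_{C^\alpha}\lesssim1$. Since $s+d/2\leq2$, a smooth Fourier cut-off at frequency $m\geq1$ gives $\norm g_{C^k}\lesssim m^{k+2}\norm g_{H^{-s}}+m^{k-12}$ for $k\leq2$. Optimising in $m$ yields
\begin{equation}\label{eq:interp}
\norm g_\infty\lesssim\norm g_{H^{-s}}^{6/7},\qquad
\norm g_{C^1}\lesssim\norm g_{H^{-s}}^{11/14},\qquad
\norm g_{C^2}\lesssim\norm g_{H^{-s}}^{5/7}.
\end{equation}
A cut-off at frequency $1/h$ gives
\begin{equation}\label{eq:L2}
\norm g\lesssim h^\alpha+h^{-s}\norm g_{H^{-s}},
\end{equation}
and this remains true if a trigonometric polynomial with frequencies at most $1/h$ is added to $g$.

We use three standard results.
\begin{itemize}
\item[(F1)] If $\mathbf y$ is a centred Gaussian vector whose covariance has norm at most $v$, and $B$ is a symmetric matrix, then $|\mathbf y^\top B\mathbf y-\E\mathbf y^\top B\mathbf y|\lesssim v(\sqrt z\norm B_{\HS}+z\norm B_{\mathrm{op}})$ with probability at least $1-2e^{-z}$, for every $z>0$ \cite{RV}.
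\item[(F2)] Let $Q,Q'$ be bounded, boundedly invertible covariance operators with Hilbert--Schmidt difference. The centred cylindrical Gaussian laws are equivalent \cite[Theorem 2.25]{DZ}. Diagonalising $Q^{-1/2}Q'Q^{-1/2}$ shows that their two Kullback--Leibler divergences add up to $\frac12\norm{Q^{-1/2}(Q'-Q)Q'^{-1/2}}_{\HS}^2$.
\item[(F3)] The entropy numbers of the embedding $C^\alpha(\T^d)\subset H^{-s}(\T^d)$ are $O(n^{-(\alpha+s)/d})$ \cite[Section 3.3]{ET}. Hence $\log|\Theta_\tau|\lesssim h^{-d}$.
\end{itemize}

\subsection{Properties of travel times and of the operator sine function}

Whenever $\theta,\theta'\in\Theta$ are compared, we write $g=\theta'-\theta$ and $\Delta=D_{\theta'}-D_\theta$.

\begin{lemma}[Perturbation of rays]\label{lem:rays}
Let $f=\theta'^{-1/2}-\theta^{-1/2}$. Uniformly on $\G$,
\[
|\Delta|\lesssim\norm g_\infty,\qquad|\Delta-\X_\theta f|\lesssim\norm g_{C^1}^2,\qquad|a_{\theta'}-a_\theta|+|b_{\theta'}-b_\theta|\lesssim\norm g_{C^2}.
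\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rays}]
Using the geodesic of each metric as a competitor for the other gives $\X_{\theta'}f\leq\Delta\leq\X_\theta f$. This proves the first bound.

The two geodesic equations have uniformly Lipschitz coefficients that differ by $O(\norm g_{C^1})$. By Gronwall's lemma, the exponential maps differ by $O(\norm g_{C^1})$, and so do their uniformly Lipschitz inverses. The two geodesics from $y$ to $x$, parametrised on $[0,1]$, thus have $C^1$-distance $O(\norm g_{C^1})$. Hence $|\X_\theta f-\X_{\theta'}f|\lesssim\norm f_{C^1}\norm g_{C^1}$, which gives the second bound. Gronwall's lemma for the variational equations, whose coefficients differ by $O(\norm g_{C^2})$, gives $|J_{\theta'}-J_\theta|\lesssim\norm g_{C^2}$ and the third bound.
\end{proof}

The ellipticity behind the next lemma is known from \cite{SU1}, and the passage to a nonlinear estimate by interpolation from \cite{SU2}. We need uniformity over $\Theta$ and give a direct proof.

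\begin{lemma}[Two-sided stability]\label{lem:stab}
Uniformly in $\theta,\theta'\in\Theta$ and real $f\in C^1(\T^d)$,
\[
\norm{\X_\theta f}\asymp\norm f_{H^{-s}},\qquad\norm{D_{\theta'}-D_\theta}\asymp\norm{\theta'-\theta}_{H^{-s}} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Multiplication by a function that is bounded in $C^1$ and bounded away from zero is an isomorphism of $H^r$, $|r|\leq1$. Put $\bar f=\theta^{1/2}f$.

\emph{Step 1.} Prolonging the geodesic at $x$ shows $\theta(x)\nabla_xD_\theta\cdot\nabla_x\X_\theta f=\bar f(x)$. Multiply by $\phi(x)\kappa(x-y)$, where $\phi\in H^1$ and $\kappa$ is a smooth probability density supported in the annulus defining $\G$. Integration by parts gives $|\sca{\bar f}{\phi}|\lesssim\norm{\X_\theta f}\norm\phi_{H^1}$, that is,
\begin{equation}\label{eq:H-1}
\norm f_{H^{-1}}\lesssim\norm{\X_\theta f}.
\end{equation}
For $d=1$, write $f=c+f_1'$ with $|c|+\norm{f_1}\lesssim\norm f_{H^{-1}}$. The converse of \eqref{eq:H-1} then follows from $\X_\theta f=\pm\int_y^xf$.

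\emph{Step 2.} Let $d\geq2$. For $0\leq w\in C_c^\infty(0,t_0)$, $w\neq0$, define
\[
\mathcal Q_w(f)=\int w(l)\int\Big(\int_0^l\bar f(\gamma(t))\diff t\Big)^2\diff\gamma\diff l ,
\]
where $\diff\gamma$ is the Liouville measure on unit speed geodesics. In polar coordinates, $\mathcal Q_w(f)\asymp\iint w(D_\theta)|\X_\theta f|^2$. By \eqref{eq:G}, $\mathcal Q_{w_1}(f)\lesssim\norm{\X_\theta f}^2\lesssim\mathcal Q_{w_2}(f)$ for suitable fixed $w_1,w_2$. Let $\bar w(t)=\int w(l)(l-t)_+\diff l$, which is smooth with $\bar w(0)>0$. Invariance of the Liouville measure gives
\[
\mathcal Q_w(f)=2\int_0^\infty\bar w(t)\int\bar f(\gamma(0))\bar f(\gamma(t))\diff\gamma\diff t
=\iint\frac{2\bar w(D_\theta)\bar f(x)\bar f(y)}{D_\theta^{d-1}J_\theta(x,y)\theta(y)^{d/2}}\diff x\diff y .
\]
Put $x=y+z$. Then $D_\theta^2=z^\top G(y,z)z$ with a uniformly positive definite matrix $G$, bounded in $C^{10}$, and $G(y,0)=\theta(y)^{-1}I$. The kernel of $\mathcal Q_w$, as a form in $f$, is therefore
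\[
\beta(x)\beta(y)\kappa_0(z)|z|^{1-d}+k_1(y,z),\qquad|\partial_y^{\sigma}\partial_z^{\sigma'}k_1|\lesssim|z|^{2-d-|\sigma'|}\quad(|\sigma|\leq4,\ |\sigma'|\leq2).
\]
Here $\beta$ is a positive multiple of a power of $\theta$, and $\kappa_0$ is a smooth radial cut-off equal to one near zero.

The Fourier transform of $\kappa_0(z)|z|^{1-d}$ is $c_d\jap\xi^{-1}+O(\jap\xi^{-2})$ with $c_d>0$. A smooth dyadic piece of $k_1$ at $|z|\asymp r$ has Fourier coefficients of size $O(\jap m^{-4}r^2\jap{r\xi}^{-2})$, where $m$ is dual to $y$. Summing over $r$ gives $|\hat k_1(m,\xi)|\lesssim\jap m^{-4}\jap\xi^{-3/2}$. Since $\jap\xi^{-3/4}\leq\jap m^{3/4}\jap{\xi\pm m}^{-3/4}$ and $\sum_m\jap m^{-13/4}<\infty$, the Cauchy--Schwarz inequality bounds the form of $k_1$ by a multiple of $\norm f_{H^{-3/4}}^2$. Consequently,
\[
\mathcal Q_w(f)\lesssim\norm f_{H^{-1/2}}^2\lesssim\mathcal Q_w(f)+\norm f_{H^{-3/4}}^2 .
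\]
The first claim follows from $\norm f_{H^{-3/4}}^2\leq\norm f_{H^{-1/2}}\norm f_{H^{-1}}$ and \eqref{eq:H-1}.

\emph{Step 3.} For $f=\theta'^{-1/2}-\theta^{-1/2}$ we have $\norm f_{H^{-s}}\asymp\norm g_{H^{-s}}$. Lemma~\ref{lem:rays} and \eqref{eq:interp} give
\begin{equation}\label{eq:lin}
\norm{\Delta-\X_\theta f}\lesssim\norm g_{H^{-s}}^{11/7}.
\end{equation}
This proves $\norm\Delta\lesssim\norm g_{H^{-s}}$, and also the converse if $\norm g_{H^{-s}}\leq c$ for a small constant $c$. Otherwise we use the eikonal equation $|\nabla_xD_\theta|=\theta(x)^{-1/2}$. It yields
\[
c^2\lesssim\norm f^2\lesssim\norm{\nabla_x\Delta}^2\lesssim\norm\Delta\norm\Delta_{H^2(\G)}\lesssim\norm\Delta ,
\]
which suffices because $\norm g_{H^{-s}}\lesssim1$.
\end{proof}

\begin{lemma}[High-frequency expansion of $N_\theta$]\label{lem:N}
Let $\rho\in C^\infty(\R)$ be supported in $[0,t_0]$. For $\omega\geq1$,
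\[
\int\rho(t)e^{-i\omega t}N_\theta(t)\diff t=(i\omega)^{(d-3)/2}\rho(D_\theta)b_\theta e^{-i\omega D_\theta}+O(\omega^{(d-5)/2})\quad\text{in }L^2(\G).
\]
If $\rho$ is supported in $[r_0,2r_0]$, this holds in $L^2(\T^d\times\T^d)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
We use Hadamard's parametrix \cite[Section 17.4]{H} and count derivatives. Let $\chi_+^p(v)=v_+^p/\Gamma(p+1)$, where $\chi_+^{-1}$ is the Dirac measure, and put
\[
E_\nu(t,r)=2^{-2\nu-1}\pi^{(1-d)/2}\chi_+^{p_\nu}(t^2-r^2),\qquad p_\nu=\nu+(1-d)/2,\quad t>0 .
\]
Fix $y$. In normal coordinates $z$ around $y$, with $J=J_\theta(\cdot,y)$, set
\[
w_0(z)=(J(z)J(0))^{-1/2},\qquad w_\nu(z)=w_0(z)\int_0^1v^{\nu-1}\frac{A_\theta w_{\nu-1}}{w_0}(vz)\diff v .
\]
Then $w_\nu$ is uniformly bounded in $C^{10-2\nu}$ for $\nu\leq2$. Hadamard's identity states
\[
(\partial_t^2-A_\theta)\sum_{\nu\leq2}w_\nu E_\nu(t,|z|)=\delta_0\otimes\delta_y-\phi,\qquad\phi=(A_\theta w_2)E_2(t,|z|),\quad t\leq t_0 .
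\]
Testing against the $\varphi_j$ shows that $N_\theta(t)\delta_y$ equals this sum plus $\mathcal R(t)=\int_0^tN_\theta(t-v)\phi(v)\diff v$. As $p_2\geq1$, $\phi$ is Lipschitz in $t$ with values in $L^2$, and $\phi(0)=0$. Thus $\mathcal R''(t)=\int_0^tM_\theta(t-v)\phi'(v)\diff v$ is bounded in $L^2$. After two integrations by parts, $\mathcal R$ contributes $O(\omega^{-2})=O(\omega^{(d-5)/2})$ in $L^2(\diff x)$, uniformly in $y$.

For $r$ bounded away from zero we have $\chi_+^p(t^2-r^2)=(t+r)^p\chi_+^p(t-r)$, and the Fourier transform of $\chi_+^p$ at $\omega>0$ is $(i\omega)^{-p-1}$. Hence
\[
\int\rho(t)e^{-i\omega t}\chi_+^p(t^2-r^2)\diff t=e^{-i\omega r}\rho(r)(2r)^p(i\omega)^{-p-1}+O(\omega^{-p-2}).
\]
The term $\nu=0$ gives the stated leading term, and $\nu=1,2$ belong to the error. If $\rho$ is supported in $[r_0,2r_0]$ and $r\leq r_0/2$, each $E_\nu(\cdot,r)$ is uniformly smooth on the support of $\rho$, so its contribution decays rapidly. This proves the last assertion.
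\end{proof}

\subsection{Asymptotic properties of the cross-spectra}

\begin{lemma}[Covariance structure]\label{lem:mean}
For $1\leq\omega\leq2\eps^{-4}$, we have $\norm{\E_\theta\hat\Gamma_\omega-F_{\theta,\omega}}\lesssim\omega^{(d-7)/2}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
The windows are disjoint, so $\dot V$ does not contribute to the mean. Thus $\E_\theta\hat\Gamma_\omega$ is obtained by averaging
\[
\Gamma_\omega=\iint\chi_2(t)\chi_1(t')e^{-i\omega(t-t')}C_\theta(t,t')\diff t\diff t'
\]
over products of grid cubes. The norms $\norm{\cdot}_{H^{1/4}}$ and $\norm{\jap{P_\theta}^{1/4}\cdot}$ are equivalent, so \eqref{eq:scalar} gives $\norm{\Gamma_\omega}^2_{H^{1/4}(\T^{2d})}\lesssim\sum_j\jap{\mu_j}^{-7/2}\lesssim1$. The averaging error is therefore $O(\delta^{1/4})=O(\omega^{-3})$.

The functional calculus gives $N_\theta(a)N_\theta(b)=\frac12\int_{a-b}^{a+b}N_\theta(v)\diff v$. With $p=t+t'$ and $q=t-t'\geq0$, formula \eqref{eq:cov} becomes
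\[
C_\theta=\frac14\int_q^p(p-v)N_\theta(v)\diff v,\qquad\partial_qC_\theta=-\frac{p-q}4N_\theta(q).
\]
Let $\psi(p,q)=\chi_2(t)\chi_1(t')$ and $\rho_j(q)=\frac18\int(p-q)\partial_q^j\psi(p,q)\diff p$. These functions are smooth and supported in $[0,t_0]$, and $\rho_0$ agrees with its earlier definition. Three integrations by parts in $q$ give
\[
\Gamma_\omega=-\sum_{j=0}^2(i\omega)^{-j-1}\int\rho_j(q)e^{-i\omega q}N_\theta(q)\diff q+\frac{(i\omega)^{-3}}2\iint\partial_q^3\psi\,e^{-i\omega q}C_\theta\diff p\diff q .
\]
The last term is $O(\omega^{-3})$ in Hilbert--Schmidt norm. Apply Lemma~\ref{lem:N} to the others.
\end{proof}

For a finite family $\phi=(\phi_\omega)$ in $L^2(\G)$, write $\norm\phi^2=\sum_\omega\norm{\phi_\omega}^2$, and similarly for inner products.

\begin{lemma}[Fluctuations]\label{lem:fluct}
Let $\phi$ be a deterministic finite family, indexed by frequencies in $(8\pi/t_0)\N$ that are at least $1/\eps$. Put $Z(\phi)=\Re\sca{\hat\Gamma-\E_\theta\hat\Gamma}{\phi}$. With probability at least $1-2e^{-z}$,
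\[
|Z(\phi)|\lesssim\eps^2\big(\sqrt z\norm\phi+z\max_\omega\norm{\phi_\omega}\big).
\]
In particular, $(\E_\theta Z(\phi)^6)^{1/6}\lesssim\eps^2\norm\phi$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fluct}]
Let $\mathbf y$ collect the real and imaginary parts of the coefficients $Y(\chi_je^{-i\omega\cdot}\otimes K_{\delta,x})$ for $j=1,2$, all grid points $x$ and the given frequencies. We claim that
\begin{equation}\label{eq:riesz}
\text{all eigenvalues of the covariance matrix of $\mathbf y$ are of order }\eps^2 .
\end{equation}
A linear form in $\mathbf y$ with a unit coefficient vector is $Y(F)$, where
\[
F=\chi_1G_1'+\chi_2G_2',\qquad G_j(t)=\sum_{\pm\omega}(i\omega)^{-1}e^{i\omega t}f_{j,\omega},\qquad\sum_{j,\pm\omega}\norm{f_{j,\omega}}^2\asymp1 .
\]
The $G_j$ have period $t_0/4$, and each window is bounded below on an interval of this length. Hence $\norm F\asymp1$. The variance of $Y(F)$ is
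\[
\eps^2\norm F^2+\int_0^T\Big\lVert\int_r^TN_\theta(t-r)F(t)\diff t\Big\rVert^2\diff r .
\]
Integrate by parts in $t$. The boundary terms vanish because $N_\theta(0)=0$ and $\chi_j(T)=0$. As $N_\theta$ and $N_\theta'=M_\theta$ are bounded, the second term is $O(\norm{G_1}^2+\norm{G_2}^2)=O(\eps^2)$. This proves \eqref{eq:riesz}.

Now $Z(\phi)$ is a centred quadratic form in $\mathbf y$. Its matrix is block diagonal in $\omega$, and by Bessel's inequality the block at $\omega$ has Hilbert--Schmidt norm $O(\norm{\phi_\omega})$. The tail bound follows from (F1), and the moment bound by integration.
\end{proof}

\begin{lemma}[Decoupling of frequency bands]\label{lem:dec}
Let $d=3$, and let $\mathbf y_k$ be the vector $\mathbf y$ for the band $\Omega(\lambda_k)$. The law of $(\mathbf y_0,\dots,\mathbf y_{k_*})$ is within total variation distance $O(\eps^4)$ of the product of its marginals.
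\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
Since $\eps^4\leq\tau\leq\eps^3$, all frequencies involved lie in $[\eps^{-1},2\eps^{-4}]$. Let $|\omega|$ and $|\omega'|$ belong to different bands, and let $\chi,\chi^*\in\{\chi_1,\chi_2\}$. We claim that, for all $\mu\geq0$,
\begin{equation}\label{eq:offdiag}
\iint\chi(t)\chi^*(t')e^{-i\omega t-i\omega't'}c_\mu(t,t')\diff t\diff t'=O(\eps^{10}\jap\mu^{-2}).
\end{equation}
The intervals $(|\omega|/2,2|\omega|)$ and $(|\omega'|/2,2|\omega'|)$ are disjoint. By symmetry, assume that $\mu$ lies outside the first. Then
\[
e^{i\omega t}(\partial_t^2+\mu^2)e^{-i\omega t}=(\mu^2-\omega^2)(1+\mathcal D),\qquad\mathcal D=\frac{\partial_t^2-2i\omega\partial_t}{\mu^2-\omega^2},
\]
and the coefficients of $\mathcal D$ are $O(\eps)$. Apply a truncated Neumann series for $(\mu^2-\omega^2)^{-2}(1+\mathcal D)^{-2}$ to $\chi$. This gives $\tilde\chi$, supported in $\operatorname{supp}\chi$ and with derivatives of every order of size $O(\jap\mu^{-4})$, such that
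\[
(\partial_t^2+\mu^2)^2(\tilde\chi e^{-i\omega t})=\chi e^{-i\omega t}+O(\eps^{10})\quad\text{uniformly in }t .
\]
On $(0,T)$ we have $(\partial_t^2+\mu^2)^2c_\mu(\cdot,t')=\delta_{t'}$, and $\tilde\chi$ vanishes to infinite order at $0$ and $T$. The left side of \eqref{eq:offdiag} thus equals $\int\tilde\chi\chi^*e^{-i(\omega+\omega')t}\diff t+O(\eps^{10}\jap\mu^{-2})$. Since $|\omega+\omega'|\geq1/\eps$, integration by parts proves \eqref{eq:offdiag}.

Now $\sum_j\jap{\mu_j}^{-4}\lesssim1$, and there are $O(\eps^{-8})$ pairs of frequencies. The blocks of the covariance matrix that link different bands therefore have total squared Hilbert--Schmidt norm $O(\eps^{12})$. By \eqref{eq:riesz} and (F2), the Kullback--Leibler divergence between the two laws is $O(\eps^8)$. Pinsker's inequality concludes the proof.
\end{proof}

\subsection{Proof of the upper bounds}

\begin{lemma}[Accuracy of least squares]\label{lem:LS}
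Let $\zeta=\tau$ for $d=1,2$ and $\zeta=\tau^{23/30}$ for $d=3$. With $\PP_\theta$-probability at least $1-2\exp(-h^{-d})$,
\[
\norm{\tilde\theta-\theta}_{H^{-s}}\asymp\norm{D_{\tilde\theta}-D_\theta}\lesssim\zeta .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:LS}]
Put $I=\sum_{\lambda\in\mathcal L}\lambda^{d-2}$ and $\bar\lambda=\max\mathcal L$. For $d=1,2,3$, $I$ has order $\eps$, $\log(1/\eps)$ and $\tau^{-8/15}$. As $\alpha>12$, $\tau$ lies in $[\eps^2,\eps^{13/9}]$, $[\eps^2,\eps^{50/27}]$ and $[\eps^4,\eps^3]$, respectively. Together with \eqref{eq:h}, this gives
\begin{equation}\label{eq:rel}
\eps^2(Ih^d)^{-1/2}\asymp\zeta\geq\tau,\qquad\min\mathcal L\geq\eps^{-1}\vee\tau^{-1/2},\qquad\bar\lambda\zeta^{6/7}\lesssim1,\qquad h^{-d}\leq\eps^{-1}.
\end{equation}

For $\theta,\theta'\in\Theta$ we have
\[
|F_{\theta',\omega}-F_{\theta,\omega}|^2=\omega^{d-5}\big((a_{\theta'}-a_\theta)^2+4a_\theta a_{\theta'}\sin^2(\omega\Delta/2)\big).
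\]
By \eqref{eq:G}, $(8\pi/t_0)|\Delta|\leq\pi$. The average of $\sin^2(\omega\Delta/2)$ over $\Omega(\lambda)$ is therefore of order $1\wedge\lambda^2\Delta^2$. This is clear for $\lambda|\Delta|\leq1$ and follows by summing a geometric series otherwise. Writing $F_\theta$ for the family over all frequencies in \eqref{eq:LS}, we obtain
\begin{gather}
\norm{F_{\theta'}-F_\theta}^2\asymp\sum_{\lambda\in\mathcal L}\lambda^{d-4}\big(\norm{a_{\theta'}-a_\theta}^2+\norm{1\wedge\lambda|\Delta|}^2\big),\label{eq:Fnorm}\\
\max_\omega\norm{F_{\theta',\omega}-F_{\theta,\omega}}^2\lesssim\eps\norm{F_{\theta'}-F_\theta}^2 .\label{eq:flat}
\end{gather}

Choose $\theta_*\in\Theta_\tau$ with $\norm{\theta_*-\theta}_{H^{-s}}\leq\tau$. Lemmas~\ref{lem:rays}, \ref{lem:stab} and \ref{lem:mean}, with \eqref{eq:interp} and \eqref{eq:rel}, give
\[
\norm{\E_\theta\hat\Gamma-F_{\theta_*}}^2\lesssim\sum_{\lambda\in\mathcal L}\lambda^{d-4}(\lambda^{-2}+\tau^{10/7}+\lambda^2\tau^2)\lesssim I\tau^2 .
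\]
Apply Lemma~\ref{lem:fluct} with $z=h^{-d}+\log|\Theta_\tau|\lesssim h^{-d}\leq1/\eps$, see (F3). By \eqref{eq:flat} and a union bound, with the stated probability,
\[
|Z(F_{\theta'}-F_{\theta_*})|\lesssim\eps^2h^{-d/2}\norm{F_{\theta'}-F_{\theta_*}}\quad\text{for all }\theta'\in\Theta_\tau .
\]
The definition of $\tilde\theta$ implies $\norm{F_{\tilde\theta}-F_{\theta_*}}^2\leq2\Re\sca{\hat\Gamma-F_{\theta_*}}{F_{\tilde\theta}-F_{\theta_*}}$. Hence $\norm{F_{\tilde\theta}-F_{\theta_*}}\lesssim I^{1/2}\zeta$.

For $\Delta=D_{\tilde\theta}-D_{\theta_*}$, \eqref{eq:Fnorm} now gives $\norm{\bar\lambda^{-1}\wedge|\Delta|}\lesssim\zeta$. By Lemmas~\ref{lem:rays}, \ref{lem:stab} and \eqref{eq:interp}, $\norm\Delta_\infty\lesssim\norm\Delta^{6/7}$. Therefore
\[
\norm\Delta\lesssim\zeta(1\vee\bar\lambda\norm\Delta_\infty)\lesssim\zeta(1\vee\bar\lambda\norm\Delta^{6/7}),
\]
so that $\norm\Delta\lesssim\zeta\vee(\bar\lambda\zeta)^7\lesssim\zeta$ by \eqref{eq:rel}. Lemma~\ref{lem:stab} and the triangle inequality finish the proof.
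\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(i)]
Both losses are bounded and $\eps^4\leq\tau\leq h^\alpha$, so events of probability $O(\eps^4)$ may be ignored. For $d=1,2$ the claim follows from Lemma~\ref{lem:LS} and \eqref{eq:L2}.

Let $d=3$. The estimators are functions of $\mathbf y_0,\dots,\mathbf y_{k_*}$, and by Lemma~\ref{lem:dec} we may assume that these vectors are independent. The pilot depends only on $\mathbf y_{k_*}$. We condition throughout on a value of $\mathbf y_{k_*}$ for which the conclusion of Lemma~\ref{lem:LS} holds. Let $\E_k$ be the expectation over $\mathbf y_k$, and note that $\hat D_{k+1}$ does not depend on $\mathbf y_k$. By \eqref{eq:update}, the error $e_k=D_\theta-\hat D_k$ satisfies $e_k=\xi_k+\eta_k$ for $k<k_*$, where
\[
\xi_k=-\Pi_k(\hat S_k-\E_k\hat S_k),\qquad\eta_k=(1-\Pi_k)(D_\theta-D_{\tilde\theta})+\Pi_k(e_{k+1}-\E_k\hat S_k).
\]
We also put $\xi_{k_*}=e_{k_*}$ and $\eta_{k_*}=0$.

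\emph{Step 1: the noise is evenly spread.} Every $f\in\mathcal T_k$ equals its convolution with $h_k^{-3}\kappa(\cdot/h_k)$ for a fixed Schwartz function $\kappa$, so $|f|^2\lesssim|f|^2*h_k^{-3}|\kappa(\cdot/h_k)|$. A minimising geodesic has length $O(r)$ inside any ball of radius $r$. Thus, for every $(x,y)\in\G$,
\[
|\X_{\tilde\theta}f(x,y)|^2\lesssim\int_{\gamma_{xy}}|f|^2\lesssim h_k^{-2}\norm f^2\lesssim h_k^{-3}\norm f_{H^{-1/2}}^2\lesssim h_k^{-3}\norm{\X_{\tilde\theta}f}^2,
\]
by Lemma~\ref{lem:stab}. The kernel of $\Pi_k$ therefore satisfies $\norm{\Pi_k(p,\cdot)}^2\lesssim h_k^{-3}$ for all $p\in\G$. Given the earlier stages, $\xi_k(p)=-Z(\phi)$ with
\[
\phi_\omega=\frac{\Pi_k(p,\cdot)e^{-i\omega\hat D_{k+1}}}{a_{\tilde\theta}|\Omega(\lambda_k)|},\qquad\norm\phi^2\lesssim h_k^{-3}\lambda_k^{-1}.
\]
Lemma~\ref{lem:fluct}, Fubini's theorem and $\eps^4=\tau h^3$ yield
\begin{equation}\label{eq:xi}
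(\E\norm{\xi_k}_6^6)^{1/6}\lesssim\eps^2(h_k^3\lambda_k)^{-1/2}=\tau(2L)^{k/2},\qquad k<k_* .
\end{equation}

\emph{Step 2: a recursion for the remainder.} Let $\sigma_k(v)$ be the average of $\sin(\omega v)/\omega$ over $\omega\in\Omega(\lambda_k)$. For $d=3$ we have $F_{\theta,\omega}=i\omega^{-1}a_\theta e^{-i\omega D_\theta}$, so Lemma~\ref{lem:mean} gives
\[
\E_k\hat S_k=(a_\theta/a_{\tilde\theta})\,\sigma_k(e_{k+1})+O(\lambda_k^{-2})\quad\text{in }L^2(\G).
\]
Here $\lambda_k^{-2}\leq\tau^{16/15}$, $|\sigma_k(v)|\leq|v|$, and $\norm{a_\theta/a_{\tilde\theta}-1}_\infty\lesssim\zeta^{5/7}=o(1)$ by Lemma~\ref{lem:rays} and \eqref{eq:interp}. The function $v-\sigma_k(v)$ is $2$-Lipschitz and bounded in modulus by $\lambda_k^2|v|^3$. Hence
\[
\norm{e_{k+1}-\sigma_k(e_{k+1})}\leq2\norm{\eta_{k+1}}+\lambda_k^2\norm{\xi_{k+1}}_6^3 .
\]
Next, $f=\theta^{-1/2}-\tilde\theta^{-1/2}$ is bounded in $C^\alpha$, so its distance to $\mathcal T_k$ in $H^{-1/2}$ is $O(h_k^{\alpha+1/2})=O(4^{-k}\tau)$. By Lemma~\ref{lem:stab} and \eqref{eq:lin},
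\[
\norm{(1-\Pi_k)(D_\theta-D_{\tilde\theta})}\lesssim4^{-k}\tau+\zeta^{11/7}.
\]
As $\zeta^{11/7}\leq\tau^{16/15}$ and $\Pi_k$ is a contraction, we conclude that
\begin{equation}\label{eq:rec}
\norm{\eta_k}\leq3\norm{\eta_{k+1}}+\lambda_k^2\norm{\xi_{k+1}}_6^3+C\big(\zeta^{5/7}\norm{\xi_{k+1}}+4^{-k}\tau+\tau^{16/15}\big).
\end{equation}

\emph{Step 3: summation.} The definition of $k_*$ gives $L^{k_*}\leq\tau^{-7/15}$, and hence $3^{k_*}\leq\tau^{-1/70}$. For $k+1<k_*$, \eqref{eq:xi} implies
\[
\lambda_k^2\,\E\norm{\xi_{k+1}}_6^3\lesssim(8/L)^{k/2}\tau\leq4^{-k}\tau,\qquad
\zeta^{5/7}\E\norm{\xi_{k+1}}\lesssim\tau^{23/42+1-7/15}\leq\tau^{71/70}.
\]
For $k+1=k_*$ we have $\norm{\xi_{k_*}}\lesssim\zeta$ and $\norm{\xi_{k_*}}_\infty\lesssim\zeta^{6/7}$. Thus
\[
\lambda_k^2\norm{\xi_{k_*}}_6^3\lesssim\tau^{-16/15}\zeta^{19/7}=\tau^{71/70},\qquad\zeta^{5/7}\norm{\xi_{k_*}}\lesssim\zeta^{12/7}\leq\tau^{71/70}.
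\]
Iterating \eqref{eq:rec} gives
\[
\E\norm{\eta_0}\lesssim\sum_{k<k_*}3^k(4^{-k}\tau+\tau^{71/70})\lesssim\tau .
\]
With \eqref{eq:xi} for $k=0$, we obtain $\E\norm{e_0}\lesssim\tau$, which is the bound for $\hat D$.

Finally, Lemma~\ref{lem:stab} and \eqref{eq:lin} give $\norm{\hat f-f}_{H^{-1/2}}\lesssim\norm{e_0}+\zeta^{11/7}$. By \eqref{eq:L2}, $\E\norm{\hat f-f}\lesssim h^\alpha+h^{-1/2}\tau=2h^\alpha$. Truncation does not increase the error, and $v\mapsto v^{-2}$ is Lipschitz on $[R^{-1/2},R^{1/2}]$. The bound for $\hat\theta$ follows.
\end{proof}

\subsection{Proof of the lower bounds}

Hilbert--Schmidt expressions as in (F2) are also the starting point of \cite{PR2}. In place of the parabolic smoothing used there, we expand in both eigenbases at once, in the manner of double operator integrals \cite{BS}.

\begin{lemma}[Divergence between two media]\label{lem:KL}
Let $\theta,\theta'\in\Theta$ with $\norm g_{H^{-s}}\lesssim t\leq1/16$, and put $w(\lambda)=(\eps\lambda)^{-2}\wedge(\eps\lambda)^{-4}$. Then $\PP_\theta$ and $\PP_{\theta'}$ are equivalent. With sums over $\lambda\in\{1,2,4,\dots\}$,
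\[
\mathrm{KL}(\PP_{\theta'},\PP_\theta)\lesssim\norm g_\infty^2\sum_{\lambda\leq t^{-1/2}}w(\lambda)\lambda^{d+2}+\sum_\lambda w(\lambda)\lambda^d(1\wedge\lambda^2t^2).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:KL}]
\emph{Step 1: reduction to oscillators.} By \eqref{eq:scalar}, $C_\theta$ and $C_{\theta'}$ are Hilbert--Schmidt on $L^2((0,T)\times\T^d)$, so (F2) applies. Let $(\varphi_k',\mu_k')$ be the eigenpairs of $P_{\theta'}$. On $L^2(0,T)$, let $S_\mu$ be the Volterra operator with kernel $\mathbf n_{r-r'}(\mu)\mathbf 1_{r'<r}$, so that $c_\mu=S_\mu S_\mu^*$, and let $q_\mu=\eps^2+c_\mu$. Then $Q_\theta$ acts as $q_{\mu_j}$ on $L^2(0,T)\otimes\varphi_j$, and $Q_{\theta'}$ acts as $q_{\mu_k'}$ on $L^2(0,T)\otimes\varphi_k'$. Therefore
\[
\norm{Q_\theta^{-1/2}(Q_{\theta'}-Q_\theta)Q_{\theta'}^{-1/2}}_{\HS}^2
=\sum_{j,k}\sca{\varphi_j}{\varphi_k'}^2\,\norm{q_{\mu_j}^{-1/2}(c_{\mu_k'}-c_{\mu_j})q_{\mu_k'}^{-1/2}}_{\HS}^2 .
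\]
For a pair $\mu,\mu'$, the last norm is at most $\eps^{-2}\norm{c_{\mu'}-c_\mu}_{\HS}$. It is also at most $2\eps^{-1}\norm{S_{\mu'}-S_\mu}_{\HS}$, since
\[
c_{\mu'}-c_\mu=(S_{\mu'}-S_\mu)S_{\mu'}^*+S_\mu(S_{\mu'}-S_\mu)^*,\qquad\norm{q_\mu^{-1/2}S_\mu}_{\mathrm{op}}\leq1 .
\]
By \eqref{eq:scalar}, its square is thus $O\big(w(\jap{\mu\wedge\mu'})(1\wedge|\mu-\mu'|^2)\big)$. Up to exchanging $\theta$ and $\theta'$, it remains to bound $\sum_\lambda w(\lambda)\Sigma_\lambda$, where
\[
\Sigma_\lambda=\sum_{j:\,\lambda\leq\jap{\mu_j}<2\lambda}\ \sum_k\sca{\varphi_j}{\varphi_k'}^2(1\wedge|\mu_j-\mu_k'|^2)\lesssim\lambda^d .
\]

\emph{Step 2: low frequencies.} We have $(\mu_k'^2-\mu_j^2)\sca{\varphi_j}{\varphi_k'}=\sca{g\nabla\varphi_j}{\nabla\varphi_k'}$. The fields $\theta'^{1/2}\nabla\varphi_k'/\mu_k'$ with $\mu_k'>0$ are orthonormal, and the constant eigenfunction does not contribute. Bessel's inequality gives
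\[
\sum_k|\mu_j-\mu_k'|^2\sca{\varphi_j}{\varphi_k'}^2\leq\norm{\theta'^{-1/2}g\nabla\varphi_j}^2\lesssim\norm g_\infty^2\mu_j^2 .
\]
Hence $\Sigma_\lambda\lesssim\lambda^{d+2}\norm g_\infty^2$, which we use for $\lambda\leq t^{-1/2}$.

\emph{Step 3: high frequencies.} Let $\lambda>t^{-1/2}\geq4$, and fix $0\neq\rho\in C_c^\infty(r_0,2r_0)$. Then
\begin{equation}\label{eq:shift}
\int_{-1}^1|\hat\rho(v)-\hat\rho(v-m)|^2\diff v\gtrsim1\wedge m^2,\qquad m\in\R .
\end{equation}
Indeed, $\hat\rho$ is analytic, non-zero and vanishes at infinity. The left side is therefore positive for $m\neq0$, has a positive limit as $|m|\to\infty$, and is asymptotic to a positive multiple of $m^2$ as $m\to0$. Expanding in both eigenbases, \eqref{eq:shift} gives
\[
\Sigma_\lambda\lesssim\int_{\lambda/2}^{2\lambda}\norm{\hat\rho(\omega-P_\theta)-\hat\rho(\omega-P_{\theta'})}_{\HS}^2\diff\omega .
\]
By the functional calculus,
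\[
\hat\rho(\omega-P_\theta)+\hat\rho(\omega+P_\theta)=2\int\rho(v)e^{-i\omega v}M_\theta(v)\diff v=2\int(i\omega\rho-\rho')(v)e^{-i\omega v}N_\theta(v)\diff v ,
\]
and $\norm{\hat\rho(\omega+P_\theta)}_{\HS}$ decays rapidly in $\omega$. By Lemma~\ref{lem:N}, $\hat\rho(\omega-P_\theta)$ is within $O(\omega^{(d-3)/2})$ in Hilbert--Schmidt norm of the kernel $2(i\omega)^{(d-1)/2}\rho(D_\theta)b_\theta e^{-i\omega D_\theta}$, which is supported in $\G$ by \eqref{eq:G}. Lemmas~\ref{lem:rays}, \ref{lem:stab} and \eqref{eq:interp} now give
\[
\Sigma_\lambda\lesssim\lambda^d\big(\lambda^2\norm\Delta^2+\norm g_{C^2}^2+\lambda^{-2}\big)\lesssim\lambda^d\big(\lambda^2t^2+t^{10/7}+\lambda^{-2}\big)\lesssim\lambda^{d+2}t^2 .
\]
Together with $\Sigma_\lambda\lesssim\lambda^d$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(ii)]
Equivalence follows from Lemma~\ref{lem:KL} with $t=1/16$. Let $c\in(0,1)$, $\ell=1/\lceil1/(ch)\rceil$ and $t=\ell^{\alpha+s}$. Take $\psi=\partial_1\psi_0$, where $0\neq\psi_0\in C_c^\infty((0,1)^d)$ is so small that all functions
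\[
\theta_\iota=1+\ell^\alpha\sum_{m\in\{0,\dots,1/\ell-1\}^d}\iota_m\psi(\cdot/\ell-m),\qquad\iota_m\in\{0,1\},
\]
belong to $\Theta$. Any difference $g$ of two of them satisfies $\norm g_{H^r}\lesssim\ell^{\alpha-r}$ for $r=\pm1$, and hence for $|r|\leq1$.

The Varshamov--Gilbert bound \cite[Lemma 2.9]{T} gives a subfamily of $n+1$ functions, including the constant $1$, with $\log n\gtrsim\ell^{-d}$ and pairwise differences $\norm g\gtrsim\ell^\alpha$. Since $\norm g^2\leq\norm g_{H^s}\norm g_{H^{-s}}$, Lemma~\ref{lem:stab} shows that their travel times are separated by a multiple of $t$. By Fano's method \cite[Theorem 2.5]{T}, each minimax risk is at least a constant times the respective separation, provided that $\mathrm{KL}(\PP_{\theta_\iota},\PP_1)\leq\frac1{16}\log n$ for all $\iota$. It thus suffices to make $\ell^d\,\mathrm{KL}(\PP_{\theta_\iota},\PP_1)$ smaller than a given constant.

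Apply Lemma~\ref{lem:KL} with $\norm g_\infty\lesssim\ell^\alpha$. Evaluating the dyadic sums gives
\[
\mathrm{KL}(\PP_{\theta_\iota},\PP_1)\lesssim
\begin{cases}
\ell^{2\alpha}\eps^{-2}t^{-1/2}+\eps^{-3}t^2,&d=1,\\
\ell^{2\alpha}\eps^{-2}t^{-1}+\eps^{-4}t^2\log(1/t),&d=2,\\
\ell^{2\alpha}\eps^{-4}t^{-1/2}+\eps^{-4}t,&d=3.
\end{cases}
\]
For $d=2$ we have $\log(1/t)\leq3\log(1/\eps)$ once $\eps$ is small in terms of $c$. Inserting $\ell\leq ch$ and \eqref{eq:h}, we find, with constants independent of $c$,
\[
\ell^d\,\mathrm{KL}(\PP_{\theta_\iota},\PP_1)\lesssim
\begin{cases}
h^{\alpha/6-3/2}+c^{2\alpha+3},&d=1,\\
(\log(1/\eps))^{-1/2}+c^{2\alpha+3},&d=2,\\
h^{\alpha/2-3/4}+c^{\alpha+7/2},&d=3.
\end{cases}
\]
In each case the first term tends to zero as $\eps\to0$. Fixing $c$ sufficiently small, we have $\ell^\alpha\asymp h^\alpha$ and $t\asymp\tau$, and both lower bounds follow.
\end{proof}

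\end{document}
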